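\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sP}{\mathcal P}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\sA}{\mathcal A}
\newcommand{\EN}{\mathcal E}
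\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator*{\essinf}{essinf}

\title{Incomplete stochastic equilibria in large economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Radner equilibria of an incomplete continuous-time market whose agents have monetary utilities and face traded, untraded common, and idiosyncratic risks. We prove that the economy with a continuum of agents has a unique equilibrium, and that all equilibria of the $N$-agent economies sampled from it converge to this one at the optimal rate $N^{-1/2}$. No smallness, monotonicity or Markov assumption is made. Endowments are bounded, and we ask only that the shocks in a short time interval have a uniformly small effect on them on average across the population. Individual endowments may be discontinuous. Without this condition equilibria still exist, and uniqueness and convergence hold generically. The proofs rest on a global estimate for a system of quadratic BSDEs which depends neither on the number of equations nor on the number of Brownian motions.
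\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The large-population problem}
A competitive equilibrium presupposes that every trader is negligible. Its natural setting is therefore a large population, in which each agent carries personal risks that cannot be insured. Three questions arise. Does the limiting economy, with a continuum of agents, have an equilibrium? Is it unique? Do the equilibria of large finite economies approach it?

In an incomplete continuous-time market there is no representative agent to answer them. An equilibrium is described by a fully coupled system of quadratic backward stochastic differential equations (BSDEs), and both the number of equations and the dimension of the noise grow with the population. Even for a fixed number of equations, quadratic systems may have no solution \cite{FdR11} or several \cite{Wan26}.

Kardaras, Xing and \v Zitkovi\'c \cite{KXZ15} proved existence and uniqueness for finitely many agents with small endowments, and observed that their smallness threshold does not involve the number of agents. They deduced a result for many similar agents who share a fixed total endowment, so that each holds a vanishing amount of risk. We treat the regime in which every agent holds a risk of order one, of any size.

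\subsection*{The model and the results}
We use the ``fast-and-slow'' market of \cite{Zit12,KXZ15}. Agents can insure one another against the increments of a Brownian motion $B$, at a price $\ld$ determined by market clearing. They cannot trade a second common Brownian motion $W$. We add an idiosyncratic Brownian motion $V$ and allow an arbitrary distribution of types.

Our hypothesis concerns the following experiment. Resample all shocks in a short time interval, and record by how much the endowment of an average agent changes. We call the economy \emph{diffuse} if this amount tends to zero with the length of the interval, uniformly over the history of the common noise. Path-dependent endowments with bounded Malliavin derivatives are diffuse. So are digital options, provided that their strikes are dispersed or that the underlying has an idiosyncratic component.

A diffuse economy has a unique equilibrium, which depends on the endowments in a Lipschitz way (Theorem \ref{thm:unique}). The constants are independent of the population and of all dimensions. Our main result, Theorem \ref{thm:limit}, states that \emph{every} equilibrium of an $N$-agent sample lies within $O(N^{-1/2})$ of it, in prices and in portfolios. Finally, every economy with bounded endowments, diffuse or not, has an equilibrium (Theorem \ref{thm:exist}), and uniqueness and convergence hold for a dense $G_\delta$ set of endowments (Corollary \ref{cor:generic}).

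\subsection*{Earlier work, and the role of smallness}
For a fixed finite set of exponential agents, smallness was replaced by closeness to Pareto optimality in \cite{KXZ22}. It was removed in the Markovian case by Xing and \v Zitkovi\'c \cite{XZ18}; see also \cite{WZ20,ESX22}. These results give no estimates that are uniform in the population.

Fujii and Sekine \cite{FS23} introduced a mean-field version of the problem. They solved it for small endowments and in a special additive case, and showed that its price clears large finite markets approximately. The closest result to ours is due to Horst, Schmidek and Zhang \cite{HSZ26}. In a related model they prove that exact finite-agent equilibria converge, at a logarithmic rate, under a dimension-free smallness condition. Zhang \cite{Zha26} solves mean-field equilibrium problems globally when there is no common noise. To our knowledge, Theorem \ref{thm:limit} is the first convergence result for this problem that allows common noise and needs no smallness.

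Wang \cite{Wan26} recently proved existence for all bounded terminal values, and generic uniqueness, for a two-player game driven by a scalar Brownian motion. That proof uses explicit solutions specific to the game. The category argument in our Corollary \ref{cor:generic} is the one used there.

Two restrictions should be noted: unlike \cite{KXZ15}, we take endowments bounded and preferences state-independent. Also, our proof gives no explicit values for the constants in Theorems \ref{thm:unique} and \ref{thm:limit}.

\subsection*{Our approach}
The central quantity is the conditional variance of an agent's future certainty equivalent, averaged over the population. Individual rationality and market clearing show that it controls the average energy of the solution. This is a local form of the a priori bound of \cite{KXZ15}, and a relative of the one-sided conditions of \cite{BF02,XZ18}. On a time interval where the average variance is small the equilibrium is stable, even if some individuals are far from the small regime. That averaging can supply regularity which individuals lack is an old theme in demand theory \cite{Tro84}, and cutting time into intervals of small energy is familiar for BSDEs \cite{DT10,Fre14}.

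The difficulty is to show that finitely many intervals suffice. We transport regularity backward in time by the resampling technique of Geiss and Ylinen \cite{GY21}. The resulting bounds deteriorate at every step. A pigeonhole argument over many time scales, combined with an approximate monotonicity of the variance in the horizon, shows that they cannot blow up in finite time. The limit theorem then follows by comparison with independent copies, as in \cite{Szn91}.

For general endowments the approximate equilibria have no apparent compactness. We select a convergent sequence by passing to a minimal self-generating family of continuation values and applying Baire's theorem. Self-generating families go back to \cite{APS90} and also appear in \cite{Wan26}. Existence proofs by category go back to \cite{Cel80}.

\subsection*{Notation and conventions}
The horizon $T>0$ and constants $M>0$ and $0<\delta\le\Delta$ are fixed. A quantity depending only on these four numbers is called \textbf{universal}. The letter $C$ denotes a positive universal constant that may change from line to line.

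We work on $(\Omega,\PP)=(\Omega^0\times\Omega^1,\PP^0\otimes\PP^1)$. The first factor is the canonical space of independent Brownian motions $B$ and $W$. The second is the canonical space of a random element $\theta$ of a standard Borel space $\Theta$ and an independent Brownian motion $V$. The dimension of $B$ is $n\ge1$; those of $W$ and $V$ are finite and may be zero. Put $X=(B,W,V)$. Let $(\sG_t)$ and $(\sF_t)$ be the augmented filtrations of $(B,W)$ and $(\theta,X)$, and set
\[
\EE_t=\EE[\,\cdot\,|\sF_t],\qquad \bE_t=\EE[\,\cdot\,|\sG_t],\qquad \av{\xi}=\int_{\Omega^1}\xi\,d\PP^1 .
\]
Then $\bE_t[\xi]=\av{\EE_t[\xi]}$. Predictability refers to $(\sF_t)$ unless stated otherwise, and integrals without a differential are with respect to time. We write $\norm{\cdot}_p$ for the $L^p(\PP)$-norm and, for a predictable process $\zeta$,
\[
\norm{\zeta}_{H^p[s,t]}=\Big\|\Big(\int_s^t|\zeta|^2\Big)^{1/2}\Big\|_p,\qquad
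\norm{\zeta}_{\bmo}^2=\sup_{t}\Big\|\EE_t\int_t^T|\zeta|^2\Big\|_\infty,
\]
with $H^p=H^p[0,T]$. For $\beta\in\bmo$ put $d\QQ^\beta=\EN(-\int\beta\cdot dX)_T\,d\PP$. We use the following standard facts, in which no constant depends on a dimension.
\begin{itemize}
\item[(B1)] For $k\in\mathbb N$ and stopping times $\tau$, $\EE_\tau[(\int_\tau^T|\beta|^2)^k]\le k!\norm{\beta}_{\bmo}^{2k}$ \cite{Kaz94}. For $p\in[1,\infty)$, $\norm{\int_0^T|\beta||\zeta|}_p\le c_p\norm{\beta}_{\bmo}\norm{\zeta}_{H^p}$ \cite{DT10}.
\item[(B2)] $\QQ^\beta$ is a probability. There are $\kappa>1$ and $c$, depending only on an upper bound for $\norm{\beta}_{\bmo}$, such that its density process $D$ satisfies $\EE_t[(D_T/D_t)^\kappa]\le c$, and $\norm{\zeta}_{\bmo(\QQ^\beta)}\le c\norm{\zeta}_{\bmo}$ for all $\zeta$ \cite[Theorems 3.1 and 3.6]{Kaz94}.
\end{itemize}

\section{Populations and monetary utilities}

\subsection{The population}
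An individual is a point of $\Omega^1$, that is, a type $\theta$ together with a path of idiosyncratic shocks. Thus $\av{\cdot}$ is the average over the population. A finite population is the special case in which $\Theta$ is finite and $V$ is absent. The agents' personal shocks are then components of $W$.

\subsection{Preferences and endowments}
A \textbf{penalty function} is a $C^2$ function $f$ on the state space of $X$ such that $f(0)=0$, $\nabla f(0)=0$, and the eigenvalues of $D^2f$ lie in $[\delta,\Delta]$. We write its argument as $x=(l,q)$, where $l\in\R^n$ corresponds to $B$, and use the metric
\[
\dd(f,f')=\sup_x\frac{|f(x)-f'(x)|}{1+|x|^2}.
\]

\begin{ass}\label{ass}
The penalty function $f=f^\theta$ is a Borel function of the type, with $\dd$-separable range. The endowment $E$ is $\sF_T$-measurable and $|E|\le M$.
\end{ass}

An \textbf{economy} is a space $\Omega$ as above together with a pair $(E,f)$ satisfying Assumption \ref{ass}. The \textbf{monetary utility} of a payoff $\xi\in\bigcap_{p<\infty}L^p$ is the function of the type given by
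\[
U(\xi)=\essinf_{x\in\bmo}\ \EE_0^{\QQ^x}\Big[\xi+\int_0^Tf(x_t)\,dt\Big].
\]

\begin{exa}
If $f^\theta(x)=\frac12\tau(\theta)|x|^2$ with $\delta\le\tau\le\Delta$, then $U$ is the certainty equivalent of an exponential agent with risk tolerance $\tau(\theta)$. Separability is automatic here, as it is whenever $\Theta$ is countable.
\end{exa}

\section{Single-agent maximization problem}

\subsection{The financial market}
A \textbf{price} is a $(\sG_t)$-predictable, $\R^n$-valued process $\ld\in\bmo$. The interest rate is zero and the traded assets have returns $dB_t+\ld_t\,dt$. Each agent solves
\begin{equation}\label{eq:max}
U\Big(E+\int_0^T\pi_t\cdot(dB_t+\ld_t\,dt)\Big)\to\max\quad\text{over }\pi\in\bmo .
\end{equation}

\subsection{Individual demand}
For $z=(\mu,\nu)$, where $\mu\in\R^n$ corresponds to $B$, and for $l\in\R^n$, define
\[
F(z,l)=l\cdot\mu+\sup_q\big(q\cdot\nu-f(l,q)\big),\qquad \Pi(z,l)=-\nabla_lF(z,l).
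\]

\begin{lem}\label{lem:F}
The function $F$ is $C^2$ and has the following properties.
\begin{enumerate}
\item $F(0,0)=0$, $\nabla F(0,0)=0$, and the operator norm of $D^2F$ is at most $C$.
\item $\nabla_l\Pi$ is symmetric, with eigenvalues in $[\delta,\Delta]$.
\item $l\cdot\mu-\frac\Delta2|l|^2\le F(z,l)\le\frac1{2\delta}|z|^2$.
\item $F(z,l)+l\cdot\Pi(z,l)\ge\frac\delta2|l|^2$.
\item If $F'$ corresponds to $f'$, then $|F(z,l)-F'(z,l)|\le C\,\dd(f,f')(1+|z|^2+|l|^2)$.
\end{enumerate}
\end{lem}

The next result is the counterpart of \cite[Propositions 2.3 and 2.4]{KXZ15}.

\begin{prop}\label{prop:single}
For each price $\ld$, the BSDE
\begin{equation}\label{eq:BSDE}
dY_t=F(Z_t,\ld_t)\,dt+Z_t\cdot dX_t,\qquad Y_T=E,
\end{equation}
has a unique solution $(Y^\ld,Z^\ld)$ with $Y^\ld$ bounded. Moreover, $Z^\ld\in\bmo$, and $\pi^\ld=\Pi(Z^\ld,\ld)$ is the unique solution of \eqref{eq:max}.
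\end{prop}

\section{Equilibrium}

\subsection{Equilibria and their BSDE characterization}
\begin{defn}
The \textbf{excess demand} at the price $\ld$ is $e(\ld)=\av{\pi^\ld}$. The price $\ld$ is an \textbf{equilibrium} if $e(\ld)=0$, $dt\otimes d\PP$-a.e.
\end{defn}

By Proposition \ref{prop:single}, equilibria correspond to solutions of \eqref{eq:BSDE} coupled with $\av{\Pi(Z,\ld)}=0$. For $I$ equally weighted agents and scalar $B$ and $W$, this is the system of \cite[Theorem 3.4]{KXZ15}, so the two notions of equilibrium agree. We shall see that every equilibrium belongs to
\[
\sP=\{\ld\text{ a price}:\ \norm{\ld}_{\bmo}\le R\},\qquad R=1+\sqrt{8M/\delta}.
\]

\subsection{Diffuse economies}
Let $\tilde X$ be an independent copy of $X$. For $s<t$, let $E^{(s,t]}$ be obtained from $E$ by replacing the increments of $X$ on $(s,t]$ with those of $\tilde X$.

\begin{defn}
The \textbf{sensitivity} of the endowment is the function
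\[
\rho_E(h)=\sup_{0<t-s\le h}\big\|\,\bE_s|E-E^{(s,t]}|\,\big\|_\infty,\qquad h>0 .
\]
A \textbf{modulus} is a nondecreasing function $\rho:(0,\infty)\to[0,\infty)$ with $\rho(0+)=0$. The economy, or its endowment, is \textbf{diffuse} if $\rho_E$ is a modulus.
\end{defn}

Note that $\bE_s$ averages over the population. Examples are collected in Appendix \ref{app}.

\subsection{Uniqueness and stability}
From now on $p\ge2$ is a universal exponent, fixed in \S\ref{ss:local}.

\begin{thm}[Uniqueness and stability]\label{thm:unique}
For every modulus $\rho$ there are $\eps_*>0$ and $K<\infty$, depending only on $\rho,M,\delta,\Delta$ and $T$, such that every economy $(E,f)$ with
\begin{equation}\label{eq:cond}
\rho_E(h)\le\rho(h)+\eps_*\quad\text{for all }h>0
\end{equation}
has a unique equilibrium $\ld$. Let $\pi=\pi^\ld$. If $|E'|\le M$ and $\ld'\in\sP$, and if $\pi'$ and $e'$ are the demand and the excess demand at $\ld'$ in the economy $(E',f)$, then
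\begin{equation}\label{eq:error}
\norm{\ld'-\ld}_{H^p}+\norm{\pi'-\pi}_{H^p}\le K\big(\norm{E'-E}_p+\norm{e'}_{H^p}\big).
\end{equation}
\end{thm}

\begin{rem}\
\begin{enumerate}
\item The theorem applies to every diffuse economy, whatever the size of $M$ and $T$. The choice $\rho=0$ gives a result of smallness type, in which only the average $\av{|E|}$ has to be small.
\item The economy $(E',f)$ need not satisfy \eqref{eq:cond}. Taking $e'=0$ shows that all of its equilibria are within $K\norm{E'-E}_p$ of $\ld$. Taking $E'=E$ shows that a price in $\sP$ which almost clears the market is close to $\ld$.
\end{enumerate}
\end{rem}

\subsection{The large-population limit}
Let $(\theta_i,V^i)_{i\ge1}$ be independent copies of $(\theta,V)$, independent of $(B,W)$. For a random variable or process $\xi$ on $\Omega$, write $\xi^i=\xi(B,W,\theta_i,V^i)$. Once the types have been drawn, the $N$-th \textbf{sample economy} of $(E,f)$ consists of $N$ equally weighted agents. All of them observe $(B,W,V^1,\dots,V^N)$, prices may depend on all these processes, and only $B$ is traded. Agent $i$ has the endowment $E^i$ and the penalty function
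\begin{equation}\label{eq:fi}
f^{\theta_i}(l,q^0,q^i)+\frac{\delta_i}2\sum_{1\le j\le N,\ j\ne i}|q^j|^2 .
\end{equation}
Here $q^0$ corresponds to $W$ and $q^j$ to $V^j$, and $\delta_i\in[\delta,\Delta]$ is any measurable function of $\theta_i$. For an exponential agent one takes the risk tolerance.

\begin{thm}[Convergence of all equilibria]\label{thm:limit}
Let $(E,f)$ satisfy \eqref{eq:cond}, with equilibrium $\ld$ and demand $\pi$. There are random variables $r_N=r_N(\theta_1,\dots,\theta_N)$ with
\[
\norm{r_N}_p\le KN^{-1/2}
\]
such that, for almost every draw of the types, every equilibrium $\ld^N$ of the $N$-th sample economy and its portfolios $\pi^{N,i}$ satisfy
\begin{equation}\label{eq:limit}
\norm{\ld^N-\ld}_{H^p}+\Big(\frac1N\sum_{i=1}^N\norm{\pi^{N,i}-\pi^i}_{H^p}^p\Big)^{1/p}\le r_N .
\end{equation}
The norms in \eqref{eq:limit} are computed with the types frozen, and $K$ depends only on $\rho,M,\delta,\Delta$ and $T$. If the sample is drawn from $(E',f)$ instead, where $|E'|\le M$, the same holds with $\norm{r_N}_p\le K(N^{-1/2}+\norm{E'-E}_p)$.
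\end{thm}

\begin{rem}\
\begin{enumerate}
\item The sample economies are not assumed to satisfy \eqref{eq:cond}, or to have only one equilibrium. They have at least one, by Theorem \ref{thm:exist} below.
\item The rate cannot be improved. Let $X=B$ be scalar, $f(x)=x^2/2$, $\theta=\pm1$ with equal probabilities, and $E=\theta\sin B_T$. Then $\ld=0$. With $\bar\theta=\frac1N\sum_i\theta_i$, averaging \eqref{eq:BSDE} over the sample gives $\bar\theta\sin B_T=\mathrm{const}+\int_0^T\ld^N dB+\frac12\int_0^T(\ld^N)^2$. Comparing variances and using (B1), we get $|\bar\theta|\le C\norm{\ld^N}_{H^2}$.
\end{enumerate}
\end{rem}

\subsection{Economies that are not diffuse}

\begin{thm}[Existence]\label{thm:exist}
Every economy has an equilibrium.
\end{thm}

\begin{cor}[Generic uniqueness and convergence]\label{cor:generic}
Fix $\Omega$ and $f$. The complete metric space $\{E:|E|\le M\}\subset L^p$ contains a dense $G_\delta$ set on which the equilibrium $\ld$ is unique and $\norm{\ld^N-\ld}_{H^p}\to0$ in (outer) probability, for every choice of equilibria $\ld^N$ of the sample economies.
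\end{cor}

\subsection{Economic implications}
The first consequence supports the price-taking hypothesis: in an economy of $I$ equally weighted agents satisfying \eqref{eq:cond}, nobody can move the price by more than $O(1/I)$.

\begin{cor}[Small groups have small influence]\label{cor:influence}
Let $(E,f)$ satisfy \eqref{eq:cond}, with equilibrium $\ld$. Change the endowments and preferences of a set of types of mass $\alpha$ in any way consistent with Assumption \ref{ass}. Then every equilibrium $\ld'$ of the new economy satisfies $\norm{\ld'-\ld}_{H^p}\le CK\alpha$.
\end{cor}

In \cite[Corollary 3.9]{KXZ15} a large population helps because its members are alike. It can also help because they differ.

\begin{cor}[Sufficiently many sufficiently heterogeneous agents]\label{cor:hetero}
Let $G$ be a function of $(B,W)$ with Malliavin derivative $|D_tG|\le L$. Consider $I$ equally weighted agents with arbitrary penalty functions, of whom the $i$-th holds the digital option $\psi_i\one_{\{G>i/I\}}$, where $|\psi_i|\le M$. There is $I_0=I_0(L,M,\delta,\Delta,T)$ such that the equilibrium is unique whenever $I\ge I_0$.
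\end{cor}

\section{Proofs}

In \S\S\ref{ss:single}--\ref{ss:local} we allow $\sG_0$ to be generated by an additional random element, carried by $\Omega^0$ and independent of the Brownian motions. Initial information does not affect the martingale representation property. Conditioning on an event $G\in\sG_s$ produces a model of the same kind on $[s,T]$. Hence all estimates on $[s,T]$ hold under $\PP[\,\cdot\,|G]$ with the same constants.

\subsection{Proof of Lemma \ref{lem:F}}
The supremum is attained at the unique $\hat q$ with $\nabla_qf(l,\hat q)=\nu$. It vanishes at $(l,\nu)=0$ and is $C^1$, with $\nabla_\nu\hat q=f_{qq}^{-1}$ and $\nabla_l\hat q=-f_{qq}^{-1}f_{ql}$. Writing $\hat x=(l,\hat q)$, we have
\begin{equation}\label{eq:xhat}
F=z\cdot\hat x-f(\hat x),\qquad\nabla_zF=\hat x,\qquad z+(\Pi,0)=\nabla f(\hat x).
\end{equation}
This gives (1). The matrix $\nabla_l\Pi=f_{ll}-f_{lq}f_{qq}^{-1}f_{ql}$ is the inverse of a diagonal block of $(D^2f)^{-1}$, which gives (2). For (3), take $q=0$ and use $\frac\delta2|x|^2\le f(x)\le\frac\Delta2|x|^2$. By \eqref{eq:xhat} and strong convexity, $F+l\cdot\Pi=\hat x\cdot\nabla f(\hat x)-f(\hat x)\ge\frac\delta2|\hat x|^2$, which gives (4). For (5), evaluate each supremum at the maximizer of the other and use $|\hat x|\le C(|z|+|l|)$. \qed

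\subsection{Proof of Proposition \ref{prop:single}}\label{ss:single}
We begin with the estimates for a single agent.

\begin{lem}\label{lem:scalar}
Let $(Y,Z)$ and $(Y',Z')$ solve the equation in \eqref{eq:BSDE} on $[s,t]$, for the data $(f,\ld)$ and $(f',\ld')$, with $Y$ and $Y'$ bounded. Suppose that $|Y_t|$, $|Y'_t|$, $\norm{\ld}_{\bmo}$ and $\norm{\ld'}_{\bmo}$ are at most $c$.
\begin{enumerate}
\item We have $Y\ge-\norm{Y_t}_\infty$, and $|Y|$ and $\norm{Z}_{\bmo}$ are bounded in terms of $c,\delta,\Delta$.
\item There is $p_0(c,\delta,\Delta)\ge2$ such that for $p\ge p_0$, with $A=|Z|+|\ld|+|\ld'|$,
\[
\Big\|\sup_{[s,t]}|Y-Y'|\Big\|_p+\norm{Z-Z'}_{H^p[s,t]}\le c'\Big(\norm{Y_t-Y_t'}_p+\Big\|\int_s^tA|\ld-\ld'|\Big\|_p+\norm{\dd(f,f')}_{2p}\Big),
\]
where $c'$ depends only on $c,p,\delta,\Delta,T$.
\end{enumerate}
\end{lem}

\begin{proof}
By It\^o's formula and the upper bound in Lemma \ref{lem:F}(3),
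\begin{equation}\label{eq:sub}
\exp(-2Y/\delta)-\delta^{-2}\int_s^\cdot\exp(-2Y/\delta)|Z|^2\quad\text{is a submartingale.}
\end{equation}
This gives the lower bound for $Y$. Under $\QQ=\QQ^{(\ld,0)}$ the drift of $Y$ is at least $-\frac\Delta2|\ld|^2$, so $Y\le c+\frac\Delta2\norm{\ld}^2_{\bmo(\QQ)}$. Now (B2) and \eqref{eq:sub} yield (1).

For (2), put $y=Y'-Y$, $z=Z'-Z$ and $S=\sup_{[s,t]}|y|$. By Lemma \ref{lem:F}(1) and (5), $dy=(\beta\cdot z+\alpha)\,du+z\cdot dX$, where
\[
|\beta|\le C(|Z|+|Z'|+|\ld'|),\qquad|\alpha|\le CA|\ld-\ld'|+C\,\dd(f,f')(1+|Z|^2+|\ld'|^2).
\]
Let $\xi=|y_t|+\int_s^t|\alpha|$, and let $\kappa'$ be conjugate to the exponent $\kappa$ in (B2). Then $|y_u|\le\EE_u^{\QQ^\beta}[\xi]\le c'\EE_u[\xi^{\kappa'}]^{1/\kappa'}$. Doob's inequality gives $\norm{S}_p\le c'\norm{\xi}_p$ for $p>\kappa'$. Next, It\^o's formula for $y^2$ gives
\[
\int_s^t|z|^2\le S^2+2S\int_s^t|\alpha|+2S\int_s^t|\beta||z|+2\Big|\int_s^ty\,z\cdot dX\Big| .
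\]
Taking $L^{p/2}$-norms and using (B1) and the Burkholder--Davis--Gundy inequality, we get $\norm{z}^2_{H^p[s,t]}\le c'\norm{\xi}_p(\norm{\xi}_p+\norm{z}_{H^p[s,t]})$. It remains to bound the term involving $\dd(f,f')$ by H\"older's inequality and (B1).
\end{proof}

By (B1), a sequence that is bounded in $\bmo$ and tends to zero in $H^2$ does so in every $H^p$. The lemma therefore has the following consequence.
\begin{itemize}
\item[(C)] Consider two sequences of solutions for the same $f$, with uniformly bounded terminal values and with prices bounded in $\bmo$. If the differences of the terminal values tend to zero in $L^1$, and those of the prices in $H^2$, then the differences of the $Y$'s tend to zero uniformly in probability. The differences of the $Z$'s and of the excess demands tend to zero in $H^2$.
\end{itemize}

Uniqueness in Proposition \ref{prop:single} follows from Lemma \ref{lem:scalar}. For bounded $\ld$, existence is Kobylanski's theorem \cite{Kob00}. In general, the solutions for $\ld\one_{\{|\ld|\le k\}}$ converge by (C), and their limit solves \eqref{eq:BSDE}.

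To prove optimality, let $\hat x=\nabla_zF(Z^\ld,\ld)\in\bmo$. For $\pi\in\bmo$ and $x=(l,q)\in\bmo$, equations \eqref{eq:BSDE} and \eqref{eq:xhat} give
\begin{multline*}
\EE_0^{\QQ^x}\Big[E+\int_0^T\pi\cdot(dB+\ld\,dt)+\int_0^Tf(x)\Big]\\
=Y_0^\ld+\EE_0^{\QQ^x}\int_0^T\Big(f(x)-f(\hat x)-\nabla f(\hat x)\cdot(x-\hat x)-(\pi-\pi^\ld)\cdot(l-\ld)\Big).
\end{multline*}
If $\pi=\pi^\ld$, the integrand is nonnegative and vanishes at $x=\hat x$, so the utility is $Y^\ld_0$. For any other $\pi$, the choice $x=\hat x+(\pi-\pi^\ld,0)/\Delta$ makes the integrand at most $-|\pi-\pi^\ld|^2/(2\Delta)$. \qed

\subsection{Estimates on a single time interval}\label{ss:local}
We write $(Y,Z,e)$ for the objects attached to $(E,f,\ld)$ and $(Y',Z',e')$ for those attached to $(E',f,\ld')$. Their restrictions to $[t,T]$ depend only on the restriction of the price to $(t,T]$. A price \textbf{clears on} $[t,T]$ if its excess demand vanishes there.

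For prices in $\sP$, both $|Y|$ and $\norm{Z}_{\bmo}$ are at most $C$. We fix a universal $p\ge2$ for which Lemma \ref{lem:scalar}(2) applies to these solutions on every subinterval.

Averaging Lemma \ref{lem:F}(4) and (2) over the population gives
\begin{align}
\av{F(Z,\ld)}&\ge\tfrac\delta4|\ld|^2-\tfrac1\delta|e|^2,\label{eq:walras}\\
\delta|\ld-\ld'|&\le|e-e'|+C\av{|Z-Z'|}.\label{eq:mono}
\end{align}
Since $\bE_t\int_t^TF(Z,\ld)=\bE_t[E-Y_t]\le2M$, every price satisfies
\begin{equation}\label{eq:apriori}
\bE_t\int_t^T|\ld|^2\le\frac{8M}\delta+\frac4{\delta^2}\,\bE_t\int_t^T|e|^2 .
\end{equation}
So if $\ld$ clears on $[t,T]$, then $\norm{\ld\one_{(t,T]}}_{\bmo}\le R-1$. In particular, all equilibria lie in $\sP$.

For a bounded random variable $\xi$, define the average conditional variance
\[
v_u(\xi)=\bE_u\big[(\xi-\EE_u\xi)^2\big].
\]
This is a continuous $(\sG_u)$-supermartingale. Moreover, $v_u(\xi+\xi')\le2v_u(\xi)+2v_u(\xi')$, and $v_u(\xi)\le\bE_u[(\xi-\xi')^2]$ whenever $\xi'$ is $\sF_u$-measurable.

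\begin{lem}[Variance controls energy]\label{lem:energy}
For $\ld\in\sP$ and $r\le t$,
\begin{equation}\label{eq:energy}
\bE_r\int_r^t(|Z|^2+|\ld|^2)\le C\Big(v_r(Y_t)+\bE_r\int_r^t|e|^2\Big).
\end{equation}
If $\ld=0$ on $(r,t]$, the last term may be dropped. If $e=0$ on $(r,t]$, then
\begin{equation}\label{eq:almost}
v_u(Y_r)\le Cv_u(Y_t)\quad\text{for all }u\le r .
\end{equation}
\end{lem}

\begin{proof}
Let $a=\EE_r[Y_t]-Y_r=\EE_r\int_r^tF(Z,\ld)$ and $b=\EE_r[(Y_t-\EE_rY_t)^2]$, so that $\av b=v_r(Y_t)$. Since $|Y|\le C$, \eqref{eq:sub} and Taylor's formula give
\[
0\le C^{-1}\EE_r\int_r^t|Z|^2\le\EE_r\big[\exp(-2(Y_t-Y_r)/\delta)\big]-1\le\exp(-2a/\delta)(1+Cb)-1 .
\]
Hence $a^+\le Cb$ and $\EE_r\int_r^t|Z|^2\le C(b+a^-)$. By \eqref{eq:walras},
\[
\av{a^-}+\frac\delta4\,\bE_r\int_r^t|\ld|^2\le\av{a^+}+\frac1\delta\,\bE_r\int_r^t|e|^2,
\]
and \eqref{eq:energy} follows. If $\ld=0$, then $F\ge0$ by Lemma \ref{lem:F}(3), so $a^-=0$.

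Finally, we have
\begin{equation}\label{eq:drift}
(\EE_r[Y_t]-Y_r)^2\le C|a|\le C\,\EE_r\int_r^t(|Z|^2+|\ld|^2).
\end{equation}
If $e=0$, this and \eqref{eq:energy} give $\bE_u[a^2]\le C\bE_u[v_r(Y_t)]\le Cv_u(Y_t)$. Therefore $v_u(Y_r)\le2v_u(\EE_rY_t)+2\bE_u[a^2]\le Cv_u(Y_t)$.
\end{proof}

The next lemma lets us replace individual smallness by smallness on average.

\begin{lem}[Averaging]\label{lem:average}
Let $A\ge0$ be predictable, let $\ell$ be $(\sG_t)$-predictable, and put $\gamma=1/(2p-1)$. Then
\[
\Big\|\int_0^TA|\ell|\Big\|_p\le C\norm{\av A}_{\bmo}^{\gamma}\norm{A}_{\bmo}^{1-\gamma}\norm{\ell}_{H^p}.
\]
\end{lem}

\begin{proof}
We may assume that $\ell$ is bounded. Put $J_t=\int_0^tA|\ell|$. Since $\frac1p=\gamma+\frac{1-\gamma}{2p}$, H\"older's inequality on $\Omega^1$ and then on $\Omega^0$ gives
\[
\norm{J_T}_p\le\norm{\av{J_T}}_p^\gamma\,\big\|\av{J_T^{2p}}^{1/(2p)}\big\|_p^{1-\gamma}.
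\]
As $\av{J_T}=\int_0^T\av A|\ell|$, (B1) gives $\norm{\av{J_T}}_p\le C\norm{\av A}_{\bmo}\norm{\ell}_{H^p}$. For each $(\sG_t)$-stopping time $\tau$, (B1) with exponent $2p$ gives
\[
\EE\av{J_\tau^{2p}}\le C\norm{A}_{\bmo}^{2p}\,\EE\Big[\Big(\int_0^\tau|\ell|^2\Big)^p\Big].
\]
Lenglart's domination inequality \cite[Proposition IV.4.7]{RY99} with exponent $1/2$ now yields $\EE[\av{J_T^{2p}}^{1/2}]\le C\norm{A}_{\bmo}^p\norm{\ell}_{H^p}^p$.
\end{proof}

\begin{lem}[Local stability]\label{lem:stab}
There is a universal $\eta>0$ such that, for $\ld,\ld'\in\sP$ and $s<t$, with all $H^p$-norms taken on $[s,t]$,
\begin{multline*}
\norm{Y_s-Y_s'}_p+\norm{Z-Z'}_{H^p}+\norm{\ld-\ld'}_{H^p}\\
\le C\Big(\norm{Y_t-Y_t'}_p+\norm{e}_{H^p}+\norm{e'}_{H^p}+\PP\big[\sup\nolimits_{u\in[s,t]}v_u(Y_t)>\eta\big]^{1/p}\Big).
\end{multline*}
\end{lem}

\begin{proof}
Let $\Sigma$ denote the expression in parentheses. The constants $C$ below do not depend on $\eta$. Put
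\[
N_u=\bE_u\Big[|Y_t-Y_t'|^2+\int_s^t(|e|^2+|e'|^2)\Big],\qquad\sigma=\inf\{u\ge s:\ v_u(Y_t)\vee N_u>\eta\}\wedge t .
\]
By Doob's inequality, $\PP[\sigma<t]^{1/p}\le C(1+\eta^{-1/2})\Sigma$.

Let $A=|Z|+|\ld|+|\ld'|$. Since $v_u(Y_t')\le2v_u(Y_t)+2N_u$, Lemma \ref{lem:energy} applied to both solutions shows that $\bE_u\int_u^tA^2\le C\eta$ for $s\le u<\sigma$. Hence $\norm{\av A\one_{(s,\sigma]}}_{\bmo}\le C\eta^{1/2}$. We use Lemma \ref{lem:average} on $(s,\sigma]$. On $(\sigma,t]$ we use $|\ld-\ld'|\le A$ and the first inequality in (B1). The result is
\[
\Big\|\int_s^tA|\ld-\ld'|\Big\|_p\le C\eta^{\gamma/2}\norm{\ld-\ld'}_{H^p}+C\,\PP[\sigma<t]^{1/p}.
\]
By Lemma \ref{lem:scalar}, \eqref{eq:mono} and Jensen's inequality, the left-hand side of the claim is at most $C\eta^{\gamma/2}\norm{\ld-\ld'}_{H^p}+C(1+\eta^{-1/2})\Sigma$. Choose $\eta$ so that $C\eta^{\gamma/2}\le1/2$.
\end{proof}

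Iterating backward along a partition $t=s_0<\dots<s_k=T$, we obtain, with $H^p$-norms on $[t,T]$,
\begin{multline}\label{eq:iterate}
\norm{Y_t-Y_t'}_p+\norm{Z-Z'}_{H^p}+\norm{\ld-\ld'}_{H^p}\\
\le C^k\Big(\norm{E-E'}_p+\norm{e}_{H^p}+\norm{e'}_{H^p}+\sum_{j<k}\PP\big[\sup\nolimits_{u\in[s_j,s_{j+1}]}v_u(Y_{s_{j+1}})>\eta\big]^{1/p}\Big).
\end{multline}
Only the variances of the unprimed solution appear on the right.

\begin{lem}[Local existence]\label{lem:extend}
There is a universal $\eta_0\in(0,\eta/2]$ with the following property. Suppose that $\ld$ clears on $[t,T]$, that $s<t$, and that $v_u(Y_t)\le\eta_0$ for all $u\in[s,t]$. Then some price in $\sP$ agrees with $\ld$ on $(t,T]$ and clears on $[s,T]$.
\end{lem}

\begin{proof}
Let $b\in(0,1]$ and $\eta_0=b^4\wedge(\eta/2)$. Let $\mathcal B$ be the set of prices $\ell$ supported on $(s,t]$ with $\norm{\ell}_{\bmo}\le b$. It is closed in $H^p$ by Fatou's lemma. For $\ell\in\mathcal B$ the price $\ell+\ld\one_{(t,T]}$ lies in $\sP$. Let $Z^\ell$ be the corresponding solution, restricted to $(s,t]$, and define
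\[
\Gamma\ell=\av{\ell-\Delta^{-1}\Pi(Z^\ell,\ell)}\one_{(s,t]} .
\]
By Lemma \ref{lem:F}(1) and (2),
\[
|\Gamma\ell|\le(1-\tfrac\delta\Delta)|\ell|+C\av{|Z^\ell|},\qquad|\Gamma\ell-\Gamma\ell'|\le(1-\tfrac\delta\Delta)|\ell-\ell'|+C\av{|Z^\ell-Z^{\ell'}|}.
\]

Fix $u\in[s,t]$. Lemma \ref{lem:energy} gives $\bE_u\int_u^t|Z^0|^2\le Cb^4$. Apply Lemmas \ref{lem:scalar} and \ref{lem:average} on $[u,t]$ with $A=|Z^0|+|\ell|$, under $\PP[\,\cdot\,|G]$ for arbitrary $G\in\sG_u$. Since $\norm{\av A}_{\bmo}\le Cb$, we get
\[
\Big(\bE_u\int_u^t|Z^\ell-Z^0|^2\Big)^{1/2}\le Cb^{1+\gamma}.
\]
Thus $\norm{\av{|Z^\ell|}}_{\bmo}\le Cb^{1+\gamma}$. With this bound, the same two lemmas give $\norm{Z^\ell-Z^{\ell'}}_{H^p}\le Cb^\gamma\norm{\ell-\ell'}_{H^p}$.

So, for a small universal $b$, $\Gamma$ maps $\mathcal B$ into itself and is a contraction in $H^p$. Its fixed point clears the market on $(s,t]$.
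\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}\label{ss:main}
Fix $\rho$. Call $t\in[0,T]$ \textbf{good} if there are $\eps(t)>0$ and a partition $t=s_0<\dots<s_k=T$ such that \emph{every} economy with $\rho_E\le\rho+\eps(t)$ has a price $\ld\in\sP$ which clears on $[t,T]$ and satisfies
\begin{equation}\label{eq:good}
v_u(Y_{s_{j+1}})\le\eta_0\quad\text{for all }u\in[s_j,s_{j+1}]\text{ and }j<k .
\end{equation}
The time $T$ is good, with $k=0$. If $t$ is good, \eqref{eq:iterate} shows that the price clearing on $[t,T]$ is unique there. If $0$ is good, the theorem follows from \eqref{eq:iterate} with $\eps_*=\eps(0)$, since $\Pi$ is Lipschitz. We prove that $0$ is good.

\smallskip\noindent\emph{Step 1: at a good time, $Y_t$ inherits the regularity of $E$.}
Let $t$ be good. We claim that there is $K_t$, the same for all economies with $\rho_E\le\rho+\eps(t)$, such that
\begin{equation}\label{eq:inherit}
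\bE_u\big[(\EE_rY_t-\EE_uY_t)^2\big]\le K_t\,\rho_E(r-u)^{2/p}\quad\text{for }0\le u<r\le t .
\end{equation}

Add the copy $\tilde X=(\tilde B,\tilde W,\tilde V)$ to the initial information, with $(\tilde B,\tilde W)$ in $\sG_0$ and $\tilde V$ as part of the type. This changes neither $(\ld,Y,Z)$ nor the variances in \eqref{eq:good}. Let $\Psi$ exchange the increments of $X$ and $\tilde X$ on $(u,r]$. This map preserves the measure, the product structure, the penalty function, the increments of $X$ after time $r$, and the enlarged $\sigma$-algebras at all times from $r$ on. Consequently $(\ld\circ\Psi)\one_{(t,T]}$ clears on $[t,T]$ for the endowment $E\circ\Psi=E^{(u,r]}$, and the corresponding value at time $t$ is $Y_t\circ\Psi$.

Apply \eqref{eq:iterate} under $\PP[\,\cdot\,|G]$, for $G$ in the original $\sG_u$. With conditional expectations referring to the original $\sigma$-algebras, we get
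\[
\bE_u|Y_t-Y_t\circ\Psi|^p\le C^{kp}\,\bE_u|E-E^{(u,r]}|^p\le C^{kp}(2M)^{p-1}\rho_E(r-u).
\]
Since $\EE_r[Y_t\circ\Psi]=\EE_u[Y_t]$, Jensen's inequality gives \eqref{eq:inherit}.

\smallskip\noindent\emph{Step 2: choice of scales.}
Let $t_*$ be the infimum of the good times, and let $m$ be a large universal integer, to be fixed below. The constants $K_t$ could blow up as $t\downarrow t_*$, so we use $m$ good times at once.

Put $t_0=T$. Given a good time $t_j$, choose $h_j>0$ and $\eps_j\in(0,\eps(t_j)]$ so small that
\[
K_{t_j}\big(\rho(2h_j)+\eps_j\big)^{2/p}\le1/m .
\]
Then choose a good time $t_{j+1}\le t_j\wedge(t_*+h_j)$. This is possible by the definition of $t_*$, as we allow $t_{j+1}=t_j$. Set
\[
\eps=\min_{j\le m}\eps_j,\qquad s=\Big(t_*-\min_{j\le m}h_j\Big)^+ .
\]
None of these choices depends on the economy.

\smallskip\noindent\emph{Step 3: the time $s$ is good.}
Take an economy with $\rho_E\le\rho+\eps$, and let $\ld\in\sP$ be the price given by the goodness of $t_m$. By uniqueness, it agrees on $(t_j,T]$ with the price given by the goodness of $t_j$.

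Let $u\in[s,t_m]$ and $j<m$. Then $0\le t_{j+1}-u\le2h_j$, so \eqref{eq:drift} and \eqref{eq:inherit} give
\begin{align*}
v_u(Y_{t_{j+1}})&\le2\bE_u\big[(Y_{t_{j+1}}-\EE_{t_{j+1}}Y_{t_j})^2\big]+2\bE_u\big[(\EE_{t_{j+1}}Y_{t_j}-\EE_uY_{t_j})^2\big]\\
&\le C\,\bE_u\int_{t_{j+1}}^{t_j}(|Z|^2+|\ld|^2)+\frac2m .
\end{align*}
The intervals $(t_{j+1},t_j]$ are disjoint, and $Z$ and $\ld$ have universally bounded $\bmo$-norms. So the sum of the right-hand sides over $j<m$ is at most a universal constant, independent of $m$. On the other hand, $v_u(Y_{t_m})\le Cv_u(Y_{t_{j+1}})$ for every $j<m$, by \eqref{eq:almost}. Therefore
\[
v_u(Y_{t_m})\le C/m\quad\text{for all }u\in[s,t_m].
\]
Fix $m$ so that $C/m\le\eta_0$. If $s<t_m$, Lemma \ref{lem:extend} extends $\ld$ to a price that clears on $[s,T]$. Adding the point $s$ to the partition for $t_m$, we see that $s$ is good, with $\eps(s)=\eps$.

It follows that $s\ge t_*$. By the definition of $s$, this forces $s=t_*=0$. \qed

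\subsection{Proof of Theorem \ref{thm:limit}}
We prove the general statement, with $E'$. Let $0=s_0<\dots<s_k=T$ be the partition from \S\ref{ss:main}, and freeze the types.

The process $\ld$ is a price in the sample economy, with the same $\bmo$-norm. The last term in \eqref{eq:fi} adds $\frac1{2\delta_i}\sum_{j\ne i}|z^j|^2$ to the driver of agent $i$, where $z^j$ corresponds to $V^j$, and it leaves $\Pi$ unchanged. Hence, for the endowment $E^i$ and the price $\ld$, the solution of agent $i$ is $(Y^i,Z^i)$, with $Z^i$ extended by zeros. The excess demand at $\ld$ is $e^N=\frac1N\sum_i\pi^i$. Let $v^N$ be the average conditional variance in the sample economy.

Apply \eqref{eq:iterate} in the sample economy, with the endowments $(E^i)$ and the price $\ld$ as unprimed data, and with $(E'^i)$ and $\ld^N$ as primed data. It bounds the left-hand side of \eqref{eq:limit} by
\[
r_N=C^k\Big(\Big(\frac1N\sum_i\norm{E^i-E'^i}_p^p\Big)^{1/p}+\norm{e^N}_{H^p}+\sum_{j<k}\PP\big[\sup\nolimits_{u\in[s_j,s_{j+1}]}v^N_u(Y_{s_{j+1}})>\eta\big]^{1/p}\Big),
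\]
which does not depend on the choice of $\ld^N$. We now average the $p$-th power of each term over the types. From here on, $\PP$ and $\EE$ include them. The first term contributes $\norm{E-E'}_p^p$.

For centered i.i.d.\ elements $\xi_i$ of a Hilbert space, the Marcinkiewicz--Zygmund inequality states that
\begin{equation}\label{eq:MZ}
\EE\Big|\frac1N\sum_{i=1}^N\xi_i\Big|^p\le c_pN^{-p/2}\,\EE|\xi_1|^p .
\end{equation}
Given $(B,W)$, the $\pi^i$ are i.i.d.\ in $L^2([0,T];\R^n)$, and they are centered because $\ld$ is an equilibrium. So the second term contributes at most $CN^{-p/2}$.

For the third term, fix $j$ and put $t=s_{j+1}$. Let $a$ be the quadratic variation of the bounded martingale $\EE_\cdot[Y_t]$. Every moment of $a_t$ is bounded by a universal constant. The conditional variance of $Y_t$ given $\sF_u$ is $\EE_u[a_t]-a_u$. With $D_u=\frac1N\sum_ia^i_u-\av{a_u}$, and with $\sG^N_u$ generated by the types and all the noises up to time $u$, we therefore have
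\[
v^N_u(Y_t)-v_u(Y_t)=\EE[D_t|\sG_u^N]-D_u .
\]
By \eqref{eq:MZ} and Doob's inequality, $\PP[\sup_u\EE[D_t|\sG^N_u]>\eta/4]\le CN^{-p/2}$.

To treat $D_u$, condition on $(B,W)$. Consider the first times at which the continuous increasing function $\av{a_\cdot}$ reaches the levels $0,\eta/8,2\eta/8,\dots$. At most $1+8\av{a_t}/\eta$ of them lie in $[0,t]$. If $u'$ is the last of them with $u'\le u$, then $-D_u\le\eta/8-D_{u'}$, because each $a^i$ is increasing. A union bound and \eqref{eq:MZ} give
\[
\PP\big[\sup\nolimits_{u\le t}(-D_u)>\eta/4\big]\le CN^{-p/2}\,\EE\big[(1+\av{a_t})\av{a_t^p}\big]\le CN^{-p/2}.
\]
By \eqref{eq:good}, $v_u(Y_t)\le\eta/2$ on $[s_j,t]$. So the $j$-th probability in $r_N$ has mean at most $CN^{-p/2}$. \qed

\subsection{Proof of Theorem \ref{thm:exist}}
Let $\DD$ be the set of dyadic multiples of $T$ in $[0,T]$. In Steps 1--4 we find approximate equilibria whose certainty equivalents converge at all times in $\DD$. In Step 5 we pass to the limit.

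\smallskip\noindent\emph{Step 1: limits of approximate equilibria.}
Fix indicator functions $(\phi_j)_{j\ge1}$ whose span is dense in $L^2(\sF_T)$. For $s\in\DD$ and $\ld\in\sP$, define the array $w^s(\ld)$ with entries
\[
w_{r,0}=\bE_s[(Y_r^\ld)^2],\qquad w_{r,j}=\bE_s[\phi_jY^\ld_r],\qquad r\in\DD\cap[s,T],\ j\ge1 .
\]
It takes values in a fixed countable product of compact intervals. Let $\LL_s$ be the Polish space of $\sG_s$-measurable random elements of this product, with convergence in probability. A subset of $\LL_s$ is \textbf{stable} if it is closed under pasting along countable $\sG_s$-measurable partitions.

Every sequence $(w^k)$ in $\LL_s$ has a \textbf{random subsequence} that converges a.s. By this we mean $(w^{k_i})_i$ for $\sG_s$-measurable integers $k_1<k_2<\cdots$. See \cite{KS01} for finitely many coordinates; a diagonal argument gives the general case. The terms of a random subsequence are pastings of the $w^k$. This has the following consequence.
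\begin{itemize}
\item[(I)] A chain of nonempty closed stable subsets of $\LL_s$ has nonempty intersection.
\end{itemize}
Indeed, by the Lindel\"of property it suffices to treat a decreasing sequence of sets. Pick a point in each, and take the limit of a random subsequence.

A sequence $(\ld^k)\subset\sP$ \textbf{realizes} $w\in\LL_s$ if $e(\ld^k)\to0$ in $H^2[s,T]$ and $w^s(\ld^k)\to w$. Let $\sW_s$ be the set of all $w$ that can be realized. It is closed, by a diagonal argument. It is also stable: pasting prices from $\sP$ on $(s,T]$, with the value $0$ before $s$, gives a price in $\sP$ and pastes the solutions. The set $\sW_T$ is a single point.

Let $(\ld^k)$ realize $w\in\sW_s$, and let $r\in\DD\cap[s,T]$. Then $Y_r^{\ld^k}$ converges weakly in $L^2$, and its limit $y_r(w)$ is determined by $\EE[\phi_jy_r(w)]=\EE[w_{r,j}]$. Put
\[
d_r(w)=\EE[w_{r,0}]-\EE[y_r(w)^2]=\lim_k\norm{Y^{\ld^k}_r-y_r(w)}_2^2 .
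\]
The map $y_r$ is continuous into the weak topology. So $d_r$ is upper semicontinuous, and $\{d_r=0\}$ is a $G_\delta$ subset of $\sW_s$. This subset is stable, because convergence in probability survives pasting.

\smallskip\noindent\emph{Step 2: $d_s=0$ on $\sW_s$.}
Let $\eps>0$. There are a finite partition $\sA\subset\sigma(\theta,V_{\cdot\wedge s})$ and an economy $(E',f')$ with $\norm{E-E'}_p+\norm{\dd(f,f')}_{2p}\le\eps$ such that, on each cell of $\sA$, $f'$ is constant and $E'$ is a function of $(B,W)$ and of the increments of $V$ after $s$. Here we use the separability in Assumption \ref{ass}.

Solving \eqref{eq:BSDE} on $[s,T]$ cell by cell shows that, for every price, the value at time $s$ in this economy is $\sG_s\vee\sigma(\sA)$-measurable. Lemma \ref{lem:scalar} then gives
\[
\big\|Y^\ld_s-\EE[Y_s^\ld\,|\,\sG_s\vee\sigma(\sA)]\big\|_2\le C\eps\quad\text{for all }\ld\in\sP .
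\]
On a cell $A$ of positive probability, this conditional expectation equals $\bE_s[\one_AY_s^\ld]/\PP[A]$. It converges in $L^2$ along any realizing sequence, by the density of the span of the $\phi_j$. Since $\eps$ is arbitrary, $Y_s^{\ld^k}$ is a Cauchy sequence in $L^2$.

\smallskip\noindent\emph{Step 3: extension to earlier times.}
For $s\le t$ in $\DD$, say that $w'\in\LL_s$ \textbf{extends} $w\in\LL_t$ if $w'_{r,j}=\bE_s[w_{r,j}]$ for all $r\ge t$ and $j\ge0$. This relation is transitive, and it preserves $d_r$ for $r\ge t$. The extensions of a given $w$ form a closed stable set. We also have the following.
\begin{itemize}
\item[(II)] If $w^k\to w$ in $\LL_t$ and $w'^k\in\LL_s$ extends $w^k$, then a random subsequence of $(w'^k)$ converges to an extension of $w$.
\end{itemize}
To see this, first pass to an ordinary subsequence along which the entries with $r\ge t$ converge a.s.

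We claim that every $w\in\sW_t$ has an extension in $\sW_s$, for each $s<t$. Let $(\ld^k)$ realize $w$. By Proposition \ref{prop:diffuse}(3), there are uniformly bounded, $\sF_t$-measurable, diffuse endowments $\xi^k$ with $\norm{\xi^k-Y_t^{\ld^k}}_1\to0$. Theorem \ref{thm:unique}, with horizon $t$, provides their equilibria $\ell^k$, and these are bounded in $\bmo$ by \eqref{eq:apriori}. Put $\hat\ld^k=\ell^k\one_{[0,t]}+\ld^k\one_{(t,T]}$. By (C), $e(\hat\ld^k)\to0$ in $H^2[0,T]$.

The price $\hat\ld^k$ need not lie in $\sP$, so we stop it. Let $\sigma_k$ be the first time at which the martingale $\bE_\cdot\int_0^T|e(\hat\ld^k)|^2$ exceeds $\delta^2/4$, or $T$ if there is no such time. Then $\PP[\sigma_k<T]\to0$, and $\check\ld^k=\hat\ld^k\one_{[0,\sigma_k]}$ belongs to $\sP$ by \eqref{eq:apriori}. Since $\check\ld^k-\hat\ld^k\to0$ in $H^2$, (C) shows that $w^t(\check\ld^k)\to w$ and $e(\check\ld^k)\to0$ in $H^2[0,T]$.

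Pass to a subsequence along which $\int_0^T|e(\check\ld^k)|^2\to0$ a.s., and apply (II) to $w^s(\check\ld^k)$. The correspondingly pasted prices realize an extension of $w$. This proves the claim.

\smallskip\noindent\emph{Step 4: a minimal family.}
Call $(\sV_s)_{s\in\DD}$ a \textbf{system} if each $\sV_s\subset\sW_s$ is nonempty, closed and stable, and if every element of $\sV_t$ has an extension in $\sV_s$ whenever $s<t$. By Step 3, $(\sW_s)$ is a system. The intersection of a chain of systems is a system: apply (I) to the sets themselves, and to the sets of extensions of a fixed element. By Zorn's lemma there is a minimal system $(\sV_s)$.

Fix $r\in\DD$. For $s<r$, let $\sV'_s$ be the closure of $\sV_s\cap\{d_r=0\}$. For $s\ge r$, put $\sV_s'=\sV_s$. These sets are closed and stable. We check that each $w\in\sV'_t$ has an extension in $\sV'_s$ for $s<t$.
\begin{itemize}
\item If $r\le s$, there is nothing to prove.
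\item If $s<r\le t$, extend $w$ first to $\sV_r$ and then to $\sV_s$. The result has $d_r=0$, by Step 2.
\item If $t<r$, write $w=\lim w^k$ with $w^k\in\sV_t$ and $d_r(w^k)=0$. Extend each $w^k$ to $\sV_s$. The extensions lie in the stable set $\sV_s\cap\{d_r=0\}$, so (II) gives an extension of $w$ in $\sV_s'$.
\end{itemize}
Starting from $t=T$, we see in particular that all the $\sV_s'$ are nonempty. So $(\sV'_s)$ is a system, and it equals $(\sV_s)$ by minimality.

Thus each set $\{d_r=0\}$ is a dense $G_\delta$ in $\sV_0$. By Baire's theorem, some $w\in\sV_0$ belongs to all of them. A sequence realizing $w$ gives $\ld^k\in\sP$, with solutions $(Y^k,Z^k)$ and excess demands $e^k$, such that
\[
e^k\to0\text{ in }H^2,\qquad Y^k_r\to y_r\text{ in }L^2\text{ for every }r\in\DD .
\]

\smallskip\noindent\emph{Step 5: passage to the limit.}
Write $F^k=F(Z^k,\ld^k)$. Both $F^k$ and $|Z^k|^2$ are bounded in $L^1(dt\otimes d\PP)$. Hence replacing $Y^k$ by its values on a dyadic grid of mesh $h$ changes it by at most $C\sqrt h$ in this space. So $(Y^k)$ is a Cauchy sequence there.

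We use the truncation argument of \cite{BM92}. Let $\varphi\ge0$ be convex and $C^2$, with $\varphi(0)=0$, $|\varphi'|\le2\eps$, and $\varphi''=1$ on $[-\eps,\eps]$. It\^o's formula for $\varphi(Y^k-Y^m)$ gives
\[
\EE\int_0^T\one_{\{|Y^k-Y^m|\le\eps\}}|Z^k-Z^m|^2\le C\eps .
\]
So $(Z^k)$ is Cauchy in measure, and therefore in $L^1(dt\otimes d\PP)$. By \eqref{eq:mono}, so is $(\ld^k)$. The limits satisfy $Z\in\bmo$, $\ld\in\sP$ and $\av{\Pi(Z,\ld)}=0$. It now suffices to show that $\ld^k\to\ld$ in $H^2$, since (C) then gives $e(\ld)=\lim e^k=0$.

Put $F^\infty=F(Z,\ld)$ and $\xi=y_0+\int_0^TF^\infty+\int_0^TZ\cdot dX$. We first prove that $E\le\xi$. By Lemma \ref{lem:F}(3),
\[
\big(F^k-F^\infty-\tfrac1\delta|Z^k-Z|^2\big)^+\le|F^\infty|+\tfrac1\delta|Z|^2 ,
\]
so the left-hand side tends to zero in $L^1(dt\otimes d\PP)$. With $L^k=\int(Z^k-Z)\cdot dX$, it follows that $E-\xi\le L_T^k+\frac1\delta[L^k]_T+o(1)$, where $o(1)\to0$ in probability. Equivalently, $D^k=\EN(-\frac2\delta L^k)$ satisfies
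\begin{equation}\label{eq:Dk}
D^k_T\le\exp\big(-\tfrac2\delta(E-\xi)+o(1)\big).
\end{equation}

By (B2), $(D_T^k)$ is bounded in $L^\kappa$ for some $\kappa\in(1,2]$. The integrands $\psi^k=-\frac2\delta D^k(Z^k-Z)$ of these martingales are then bounded in $L^\kappa(dt\otimes d\PP)$. They tend to zero in measure, and hence in $L^1$. If $\phi=\phi_0+\int_0^T\zeta\cdot dX$, where $\zeta$ is bounded and $\phi_0$ is bounded and $\sF_0$-measurable, then
\[
\EE[(D^k_T-1)\phi]=\EE\int_0^T\psi^k\cdot\zeta\to0 .
\]
Such $\phi$ are dense in the dual of $L^\kappa$, so $D_T^k\to1$ weakly. Integrating \eqref{eq:Dk} over $\{E-\xi>\eps\}$ and using uniform integrability, we find that this event is null. Thus $E\le\xi$, and
\begin{equation}\label{eq:upper}
\EE[E-y_0]\le\EE\int_0^TF^\infty .
\end{equation}

Finally, by Lemma \ref{lem:F}(4), the process $F^k+\ld^k\cdot\Pi(Z^k,\ld^k)-\frac\delta2|\ld^k|^2$ is nonnegative. Its integral against $dt\otimes d\PP$ equals $\EE[E-Y^k_0]+\EE\int_0^T\ld^k\cdot e^k-\frac\delta2\norm{\ld^k}_{H^2}^2$. Fatou's lemma gives
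\[
\EE\int_0^TF^\infty-\frac\delta2\norm{\ld}_{H^2}^2\le\EE[E-y_0]-\frac\delta2\limsup_k\norm{\ld^k}^2_{H^2}.
\]
Together with \eqref{eq:upper}, this shows that $\limsup_k\norm{\ld^k}_{H^2}\le\norm{\ld}_{H^2}$. Hence $\ld^k\to\ld$ in $H^2$. \qed

\subsection{Proof of Corollary \ref{cor:generic}}
For a diffuse endowment $E^0$, let $\ld^0$ be its equilibrium, and let $K(E^0)$ be a constant for which Theorems \ref{thm:unique} and \ref{thm:limit} hold. By Proposition \ref{prop:diffuse}(3), the open sets
\[
\mathcal U_k=\bigcup_{E^0\text{ diffuse}}\{E:\ K(E^0)\norm{E-E^0}_p<1/k\}
\]
are dense. Let $E\in\bigcap_k\mathcal U_k$. It has an equilibrium, by Theorem \ref{thm:exist}. For each $k$ there is an $E^0$ such that all equilibria of $E$ are within $1/k$ of $\ld^0$. For the same $E^0$, all equilibria of the sample economies of $E$ are within $r_N$ of $\ld^0$, where $\limsup_N\norm{r_N}_p\le1/k$. Let $k\to\infty$. \qed

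\subsection{Proofs of Corollaries \ref{cor:influence} and \ref{cor:hetero}}
In Corollary \ref{cor:influence} we have $\ld'\in\sP$. The demands at $\ld'$ in the two economies differ only for types in a set of mass $\alpha$. For almost every type, both demands have $H^p$-norm at most $C$, by (B1). So, by Minkowski's inequality, the excess demand at $\ld'$ in the original economy has $H^p$-norm at most $C\alpha$. Now apply \eqref{eq:error} with $E'=E$.

In Corollary \ref{cor:hetero}, an interval of length $2a$ contains a fraction at most $2a+1/I$ of the strikes. Proposition \ref{prop:diffuse}(4) gives $\rho_E(h)\le2M(1+L^2)h^{1/3}+M/I$. Apply Theorem \ref{thm:unique} with $\rho(h)=2M(1+L^2)h^{1/3}$, and take $I_0\ge M/\eps_*$. \qed

\appendix
\section{Examples and properties of diffuse endowments}\label{app}

Call a random variable $G$ \textbf{$L$-Lipschitz} if, for each type, it is Malliavin differentiable with respect to $X$ and $|D_tG|\le L$. The dimension of $X$ does not enter the bounds below.

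\begin{prop}\label{prop:diffuse}
The following hold.
\begin{enumerate}
\item $\rho_{E+E'}\le\rho_E+\rho_{E'}$, and $\rho_E\le2\norm{\av{|E|}}_\infty$.
\item If $E$ is $L$-Lipschitz, then $\rho_E(h)\le L\sqrt{2h}$.
\item Diffuse endowments are dense in $\{E:|E|\le M\}$ for the $L^p$-norm. Every endowment that is independent of $(B,W)$ is diffuse.
\item Let $E=\psi(\theta)\one_{\{G>k(\theta)\}}$, where $|\psi|\le M$ and $G$ is $L$-Lipschitz. Suppose that $\av{\one_{\{|G-k(\theta)|\le a\}}}\le ca+\eps$ a.s., for all $a>0$. Then $\rho_E(h)\le M\big((c+2L^2)h^{1/3}+\eps\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the triangle inequality and from $\bE_s|E^{(s,t]}|=\bE_s|E|$.

Let $G$ be $L$-Lipschitz. Conditionally on the type and on the increments of $X$ outside $(s,t]$, the variables $G$ and $G^{(s,t]}$ are i.i.d. By the Gaussian Poincar\'e inequality, their conditional variance is at most $L^2(t-s)$. Hence
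\begin{equation}\label{eq:poincare}
\bE_s|G-G^{(s,t]}|^2\le2L^2(t-s),
\end{equation}
which proves (2).

For (3), consider endowments which, on each cell of a finite partition of $\Theta$, are Lipschitz functions of finitely many values of $X$, bounded by $M$. They are dense, and they are diffuse by (2). If $E$ is independent of $(B,W)$, it is a function of $(\theta,V)$, and we may approximate it by such endowments $E'$ depending on $(\theta,V)$ only. Then $\rho_E\le\rho_{E'}+2\norm{E-E'}_1$ by (1), so $\rho_E(0+)=0$.

For (4), note that
\[
|E-E^{(s,t]}|\le M\big(\one_{\{|G-k(\theta)|\le a\}}+\one_{\{|G-G^{(s,t]}|>a\}}\big).
\]
Use \eqref{eq:poincare} and Chebyshev's inequality, and take $a=h^{1/3}$.
\end{proof}

The hypothesis of (4) holds with $\eps=0$ in two natural cases. In the first, $G$ depends only on $(B,W)$ and the strikes $k(\theta)$ have a bounded density. In the second, the strikes are arbitrary, and $G$ is the sum of a function of $(B,W)$ and a component of $V_T$, as in a one-factor model of default. In both cases an individual endowment is discontinuous, while the economy is diffuse.

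\end{document}
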